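\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}

\newcommand{\area}[1]{\mathrm{a}(#1)}
\newcommand{\hol}[1]{\mbox{\normalfont\scshape Hol}(#1)}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}

\title[Large convex holes: a short proof]{A short proof of the theorem on large convex holes in random point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A convex polygon spanned by a planar point set is a \emph{convex hole} if no point of the set lies in its interior. Balogh, Gonz\'alez-Aguilar and Salazar proved that, for $n$ independent uniform points in a bounded convex region, the largest convex hole has $\Theta(\log n/\log\log n)$ vertices, both in expectation and with high probability. We give a short self-contained proof, made of one first moment and one second moment calculation. A small addition shows that the number of vertices is in fact $(1+o(1))\log n/\log\log n$.
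\end{abstract}

\maketitle

\section{Introduction}

Given a finite set of points in the plane, call a convex polygon a \emph{convex hole} if all of its vertices, and none of its interior points, belong to the set. The \emph{size} of a hole is its number of vertices.

Following his work with Szekeres on points in convex position~\cite{es}, Erd\H{o}s~\cite{erdos} asked which sizes of holes must occur in every large set in general position. Size five must occur~\cite{harborth}, and so must size six~\cite{gerken,nicolas}, but Horton~\cite{horton} showed that size seven can be avoided.

Random point sets have much larger holes. Let $R$ be a bounded convex region of positive area, let $R_n$ consist of $n$ independent uniform points of $R$, and write $\hol{R_n}$ for the maximum size of a convex hole of $R_n$. Sheyn and Tessler~\cite{st} obtained a logarithmic upper bound on $\hol{R_n}$, and Balogh, Gonz\'alez-Aguilar and Salazar found its order of magnitude.

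\begin{theorem}[\cite{bgs}]\label{thm:main}
For every bounded convex region $R$ in the plane,
\[
\EE(\hol{R_n})=\Theta\biggl(\frac{\log n}{\log\log n}\biggr),
\quad\text{and w.h.p.}\quad
\hol{R_n}=\Theta\biggl(\frac{\log n}{\log\log n}\biggr).
\]
\end{theorem}

The proof in~\cite{bgs}, the only one we know of, begins with a separate theorem saying that the order of magnitude does not depend on $R$. It then approximates each hole from inside and outside by lattice quadrilaterals, controls the number of points in these by Chernoff's bound, and applies Valtr's exact formulas for the probability that random points in a parallelogram~\cite{valtr1} or a triangle~\cite{valtr2} are in convex position.

Our purpose is to prove Theorem~\ref{thm:main} without any of these steps. The only tools are the inequalities of Markov and Chebyshev. All regions are treated at once, so independence of the shape becomes a corollary.

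For a square, the constants obtained in~\cite{bgs} are $1/2$ and $160$, and the authors suggest that $1/2$ might be the true one. Our argument also leads to the true constant, which is $1$.

\begin{theorem}\label{thm:sharp}
For every bounded convex region $R$ in the plane, $\EE(\hol{R_n})$ and, w.h.p., $\hol{R_n}$ are both equal to
\[
(1+o(1))\,\frac{\log n}{\log\log n}.
\]
\end{theorem}

The main simplification is in the upper bound, where we count the holes directly. We fix the leftmost and rightmost vertices of a polygon and describe the other $m$ vertices by edge vectors. Emptiness makes the vertical components of these vectors small. The horizontal components lie in a simplex, which gives a factor $1/m!$. Convexity sorts the vectors by slope, which gives a second such factor. The expected number of holes of size $m+2$ is therefore at most $64^m n^2/(m!)^2$.

First moment counts of holes go back to B\'ar\'any and F\"uredi~\cite{bf}. Balko, Scheucher and Valtr~\cite{bsv1} proved the bound $O(n^2)$ for each fixed size, but their coefficient grows exponentially with the size, so it does not bound $\hol{R_n}$. The device of permuting edge vectors is Valtr's~\cite{valtr1,valtr2}. What we add is the observation that the probability of emptiness is bounded by a product over the same vectors, so that one integral handles both emptiness and convexity.

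For the lower bound we look for a hole in one of many disjoint rectangles, as in~\cite{bgs}. We force convex position by the standard method of placing small cells along a convex curve (compare the caps of an ellipsoid in~\cite{bsv2}). For Theorem~\ref{thm:sharp} we replace the rectangles by thin parallelograms of many slopes. Peres and Yang~\cite{py} use thin slabs of many slopes in a similar way in their work on empty convex sets of largest \emph{volume}, a problem studied in the plane by Arizmendi and Salazar~\cite{as}.

We end with some conventions. The area of a set $U$ is $\area{U}$, and we scale so that $\area{R}=1$. Logarithms are natural, $n$ is large, and w.h.p.\ means with probability tending to $1$. We put $(n)_k:=n(n-1)\cdots(n-k+1)$ and
\[
L:=\frac{\log n}{\log\log n},\qquad\text{so that}\qquad(\log n)^L=n.
\]
We ignore the null event that three points of $R_n$ are collinear or two lie on a vertical line.

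\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Each of the two directions rests on one claim. We start with the lower bounds.

\begin{claim}\label{cl:cells}
Let $t\ge3$. Every open parallelogram $P$ contains $t$ disjoint \emph{cells}, each of area $\area{P}/(8t^3)$, such that any $t$ points, one from each cell, are in convex position.
\end{claim}

\begin{proof}
By affine invariance we may take $P=(0,2t)\times(0,4t^2)$. For $1\le j\le t$ let the $j$th cell be
\[
\{(x,y):\ 2j-2<x<2j-1,\ \ 0<y-x^2<1\},
\]
which has area $1$. Choose a point $(x_j,y_j)$ in each cell. The function $(y-x^2)+(x-x_j)^2$ is affine in $(x,y)$. It is less than $1$ at $(x_j,y_j)$ and greater than $1$ at the other chosen points, so $(x_j,y_j)$ is a vertex of their convex hull.
\end{proof}

\begin{proof}[Proof of the lower bounds]
Let $3\le t\le L$. A parallelogram $P\subseteq R$ of area $t/n$ has cells of area $\delta:=1/(8t^2n)$. Call $P$ \emph{good} if it contains exactly $t$ points of $R_n$, one in each cell. These points then span a hole of size $t$. The probability that $P$ is good is
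\begin{equation}\label{eq:rho}
\rho:=(n)_t\,\delta^t\Bigl(1-\frac tn\Bigr)^{n-t}\sim\Bigl(\frac{n\delta}{e}\Bigr)^t=(8et^2)^{-t}\ge e^t\,n^{-2t/L},
\end{equation}
where the last step uses $8e^2t^2\le(\log n)^2$.

Take $t:=\lfloor L/2\rfloor$. From a fixed square inside $R$, slice off $\Omega(n/t)$ disjoint rectangles of area $t/n$, and let $X$ count the good ones. By~\eqref{eq:rho}, $\EE X=\Omega(e^t/t)\to\infty$. Two given rectangles are both good with probability
\[
(n)_{2t}\,\delta^{2t}\Bigl(1-\frac{2t}{n}\Bigr)^{n-2t}\sim\rho^2.
\]
Thus $\EE(X^2)\le\EE X+(1+o(1))(\EE X)^2$, and Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\PP(X=0)\le\frac{1}{\EE X}+o(1)=o(1).
\end{equation}
So w.h.p.\ $\hol{R_n}\ge\lfloor L/2\rfloor$, and hence $\EE(\hol{R_n})\ge(1/2-o(1))L$.
\end{proof}

The upper bounds come from the following count.

\begin{claim}\label{cl:count}
If $3\le m+2\le n/2$, then the expected number of convex holes of $R_n$ of size $m+2$ is at most $64^m n^2/(m!)^2$.
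\end{claim}

\begin{proof}
List the vertices of a convex $(m+2)$-gon $H$ as follows: the leftmost vertex $p$, the rightmost vertex $q$, the vertices $z_1,\dots,z_i$ above the line $pq$ from left to right, and the vertices $z_{i+1},\dots,z_m$ below it from left to right. Here $0\le i\le m$.

There are at most $n^{m+2}$ lists of $m+2$ points of $R_n$. Given the positions of the listed points, the other points, of which there are at least $n/2$, all miss $H\subseteq R$ with probability at most $e^{-n\,\area{H}/2}$. So the expectation in question is at most
\begin{equation}\label{eq:first}
n^{m+2}\sum_{i=0}^m\,\sup_{p,q}I_i(p,q),\qquad
I_i(p,q):=\int e^{-n\,\area{H}/2}\,dz_1\cdots dz_m.
\end{equation}
The integral is over all $z_1,\dots,z_m\in\real^2$ that complete $p,q$ to a list as above; we no longer require them to lie in $R$. After an area-preserving affine map that keeps vertical lines vertical, we may assume that $p=(0,0)$ and $q=(1,0)$.

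Let $(u_j,v_j)$ be the edge vector of $H$ that arrives at $z_j$ from the left. It equals $z_j-z_{j-1}$ or $z_j-p$, so passing from the $z_j$ to these vectors is a change of variables with Jacobian $1$. The vectors have three properties.
\begin{enumerate}
\item[(a)] \emph{All $u_j$ are positive, and $\sum u_j\le2$.} Indeed, the upper and lower boundaries of $H$ each have horizontal extent $1$.
\item[(b)] \emph{$\sum|v_j|\le4\,\area{H}$.} Let $h$ be the vertical extent of $H$. The boundary of $H$ goes up once and down once, so $\sum|v_j|\le2h$. The triangles joining $pq$ to a highest and to a lowest vertex have total area $h/2$, so $h\le2\,\area{H}$.
\item[(c)] \emph{The slopes $v_j/u_j$ decrease for $1\le j\le i$ and increase for $i<j\le m$.} This is the convexity of $H$.
\end{enumerate}

By (b), the integrand is at most $\prod_j e^{-n|v_j|/8}$. This product and condition (a) are invariant under permutations of the $m$ vectors, so imposing (c) divides the integral of the product over the region (a) by $i!\,(m-i)!$. Condition (a) confines $(u_1,\dots,u_m)$ to a simplex of volume $2^m/m!$, and $\int_\real e^{-n|v|/8}\,dv=16/n$. Therefore
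\[
I_i(p,q)\le\frac{1}{i!\,(m-i)!}\cdot\frac{2^m}{m!}\cdot\Bigl(\frac{16}{n}\Bigr)^m.
\]
Since $\sum_i\frac{1}{i!\,(m-i)!}=2^m/m!$, the claim follows from~\eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of the upper bounds]
Fix $\gamma>1$ and let $m:=\lceil\gamma L\rceil$. Then $64^m=n^{o(1)}$ and $m!=n^{\gamma+o(1)}$. Any $m+2$ vertices of a hole again span a hole, so Claim~\ref{cl:count} and Markov's inequality give
\begin{equation}\label{eq:tail}
\PP\bigl(\hol{R_n}\ge\gamma L+2\bigr)\le n^{2-2\gamma+o(1)}.
\end{equation}
Take $\gamma=2$. Then w.h.p.\ $\hol{R_n}<2L+2$. As $\hol{R_n}\le n$ always, we also get $\EE(\hol{R_n})\le2L+2+n^{-1+o(1)}$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Only the lower bounds need a further argument. By letting the parallelograms cross, we find room for nearly $n^2$ of them.

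\begin{proof}[Proof of the lower bounds]
Take $t:=\lfloor L\rfloor$, with $\delta$ and $\rho$ as in Section~\ref{sec:main}. After a translation, $R$ contains $(0,c)\times(0,3c)$ for some constant $c>0$. Put $w:=t/(cn)$ and $\theta:=t^7/n$. For integers $0\le i\le1/\theta$ and $0\le j\le c/w$, consider the parallelogram
\[
\{(x,y):\ 0<x<c,\ \ jw<y-i\theta x<(j+1)w\}\subseteq R.
\]
Each has area $t/n$, and there are at least $c^2n^2/t^8$ of them. By~\eqref{eq:rho}, the number $X$ of good ones satisfies $\EE X=\Omega(e^t/t^8)\to\infty$.

Let $P\ne P'$ be two of these parallelograms. Either they are disjoint or their slopes differ by at least $\theta$, so
\[
\mu:=\area{P\cap P'}\le\frac{w^2}{\theta}=\frac{1}{c^2t^5n}.
\]
Suppose that both are good and that exactly $s$ points of $R_n$ lie in $P\cap P'$. These points occupy $s$ cells of $P$ and $s$ cells of $P'$, and their positions determine which $2t-2s$ cells remain. Each remaining cell holds a point outside $P\cap P'$, so these $2t-2s$ points are distinct. All other points of $R_n$ miss $P\cup P'$. Hence $P$ and $P'$ are both good with probability at most
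\begin{multline*}
\sum_{s=0}^t\frac{(n\mu)^s}{s!}\,(n\delta)^{2t-2s}\Bigl(1-\frac{2t}{n}+\mu\Bigr)^{n-2t}\\
\le\Bigl(\frac{n\delta}{e}\Bigr)^{2t}\exp\Bigl(\frac{n\mu}{(n\delta)^2}+n\mu+\frac{4t^2}{n}\Bigr).
\end{multline*}
Since $n\mu\le n\mu/(n\delta)^2\le64/(c^2t)$, this is $(1+o(1))\rho^2$, uniformly in $P$ and $P'$. So~\eqref{eq:cheb} holds again. It follows that w.h.p.\ $\hol{R_n}\ge\lfloor L\rfloor$, and that $\EE(\hol{R_n})\ge(1-o(1))L$.
\end{proof}

\begin{proof}[Proof of the upper bounds]
For every fixed $\gamma\in(1,2)$, inequality~\eqref{eq:tail} shows that w.h.p.\ $\hol{R_n}<\gamma L+2$. Applying it with $\gamma$ and with $2$, we obtain
\[
\EE(\hol{R_n})\le\gamma L+2+(2L+2)\,n^{2-2\gamma+o(1)}+n^{-1+o(1)}=(\gamma+o(1))L.
\]
Now let $\gamma$ tend to $1$.
\end{proof}

\section{Concluding remarks}

The two lower bounds explain the difference between the constants $1/2$ and $1$. A parallelogram is good with probability $t^{-(2+o(1))t}$. There is room for only about $n$ disjoint trials, but for about $n^2$ trials that are almost independent in pairs. The latter number matches the choices of $p$ and $q$ in Claim~\ref{cl:count}.

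Claim~\ref{cl:count} also bounds the number of holes. It is remarked in~\cite{bgs} that w.h.p.\ there are at most $n^9$ holes of any given size. In fact the expected number of holes of \emph{all sizes together} is $O(n^2)$. The sizes up to $n/2$ contribute at most $n^2\sum_m64^m/(m!)^2\le e^{16}n^2$. The larger sizes contribute at most $2^n\,\PP(\hol{R_n}\ge\lfloor n/2\rfloor)$, which is $o(1)$ by Claim~\ref{cl:count} with $m=\lfloor n/2\rfloor-2$.

\end{document}
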